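# Asymptotic completeness for Lindblad equations at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Lindblad equations for a particle in $\mathbb R^3$, with Hamiltonian $-\Delta+V$ and jump operators $W_j$. We suppose that $V$ decays like $|x|^{-2\mu}$ and the $W_j$ like $|x|^{-\mu}$, for some $\mu>1$. No smallness condition and no spectral condition is imposed. We prove that every solution is asymptotic, in trace norm, to the sum of two parts. The first consists of free waves and bound states and evolves unitarily. The second is captured by the target and is quasi-periodic in time. Next, we show that the outgoing wave operator exists on all states if and only if there is no stationary state. Finally, we show that the decomposition can fail for $\mu=1$. The main ingredient is a bound on the lifetime of the asymptotically disappearing states of the dissipative operator $-\Delta+V-\frac i2\sum_jW_j^*W_j$. It is obtained from a Stone formula regularized at a spectral singularity.

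## 1. Introduction

The subject of this paper is the large-time behavior of a quantum particle whose density matrix obeys the Lindblad equation [16]

$$\partial_t\rho=-i[-\Delta+V,\rho]+\sum_j\Big(W_j\rho W_j^*-\tfrac12W_j^*W_j\rho-\tfrac12\rho W_j^*W_j\Big),\tag{1.1}$$

where the real potential $V$ and the *jump operators* $W_j$ are localized in space.

Equation (1.1) models scattering off a target whose own degrees of freedom have been traced out. If the terms $W_j\rho W_j^*$ are deleted, one is left with the optical model, governed by the dissipative operator

$$H=-\Delta+V-\tfrac i2\sum_jW_j^*W_j .$$

In the optical model an absorbed particle disappears. In (1.1) it is put back in a new state, from which it can escape or be absorbed again. At strong coupling this can go on forever. The problem of *asymptotic completeness* is to prove that a particle which does not settle down near the target ends up moving freely.

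Scattering theory for such equations goes back to Davies [5], Alicki [2], and Alicki and Frigerio [3]. The results closest to ours are the following. Falconi, Faupin, Fröhlich and Schubnel [8] proved that the outgoing wave operator

$$\rho_0\mapsto\lim_{t\to\infty}e^{-it\Delta}\rho_t\,e^{it\Delta}\tag{1.2}$$

exists, and is invertible, when $V=0$ and the jump operators are Kato smooth with a sufficiently small constant. For models with capture, Davies [5] introduced a modified wave operator, in which $\rho_t$ is first compressed by a projection. He showed that it exists if the dissipative wave operator of the pair $(H,-\Delta)$ is complete. Faupin and Fröhlich [10] proved that completeness under hypotheses which include the absence of spectral singularities of $H$. The modified wave operator describes only the part of the state that escapes. To our knowledge, asymptotic completeness for (1.1) has remained open beyond weak coupling.

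We settle this problem for localized, bounded jump operators of any size. If $V=O(|x|^{-2\mu})$ and $W_j=O(|x|^{-\mu})$ with $\mu>1$, we prove that

$$\rho_t=U_t\,\rho_+\,U_t^*+\sum_{\theta\in\Theta}e^{i\theta t}\rho^{(\theta)}+o(1)\qquad\text{in trace norm.}$$

Here $U_t$ is the free evolution together with the evolution of finitely many bound states. The set $\Theta\subset\mathbb R$ is finite, and each $e^{i\theta t}\rho^{(\theta)}$ solves (1.1). It follows that (1.2) exists for all $\rho_0$ exactly when (1.1) has no stationary state. The condition $\mu>1$ is sharp: for $\mu=1$ we construct a solution that leaves every bounded region while its kinetic energy tends to zero.

The method comes from the work of Faupin and Frantz [9] on the spectral decomposition of non-self-adjoint operators. They multiply the resolvent by a function vanishing at the spectral singularities, and bound the resulting Stone formula by Kato smoothness. They then observe that this regularized spectral measure annihilates the *asymptotically disappearing states*, that is, the vectors $\psi$ with $e^{-itH}\psi\to0$. When $H$ has finitely many eigenvalues and finitely many spectral singularities, all of finite order, they conclude that these states are combinations of generalized eigenvectors.

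Those finiteness properties are not available here, and we use their argument only near zero energy. At other energies we show that a disappearing state is essentially an incoming free wave. Consequently, a localized disappearing state has a finite mean lifetime. This is what rules out a particle that returns to the target infinitely often but spends most of its time far away.

The model is described in Section 2, and the results are stated in Section 3.

*Notation.* Scalar products are antilinear in the first variable. We set $\langle x\rangle=(1+|x|^2)^{1/2}$, and $L^2_a$ is the space with norm $\|u\|_a=\|\langle x\rangle^au\|$. The trace class is $\mathfrak S_1$, with norm $\|\cdot\|_{\rm tr}$. A *state* is a positive operator of trace one. We write $\mathcal R_A(z)=(A-z)^{-1}$ and $\mathbb C^\pm=\{\pm\operatorname{Im}z>0\}$. The letter $c$ denotes positive constants that may change from line to line.

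## 2. Setting

### 2.1. The model

Let $\mathcal H=L^2(\mathbb R^3;\mathfrak h)$, where $\mathfrak h$ is a finite-dimensional spin space. Let $H_0=-\Delta$, $\mathcal R_0=\mathcal R_{H_0}$ and $H_V=H_0+V$, with $V$ a bounded real function. The jump operators form a finite or countable family such that

$$W:\mathcal H\to\mathcal H\otimes\ell^2,\qquad Wu=(W_ju)_j,$$

is bounded. We set

$$H=H_V-\tfrac i2W^*W,\qquad \mathcal S_t\rho=e^{-itH}\rho\,e^{itH^*},\qquad\mathcal J\rho=\sum_jW_j\rho W_j^*.$$

The Lindbladian $\mathcal L$ is the generator of $\mathcal S_t$ on $\mathfrak S_1(\mathcal H)$ plus the bounded map $\mathcal J$. The solutions of (1.1) are $\mathcal T_t\rho=e^{t\mathcal L}\rho$, $t\ge0$. The maps $\mathcal T_t$ are completely positive, trace-preserving contractions. A state $\rho$ is *stationary* if $\mathcal T_t\rho=\rho$ for all $t$.

Differentiating the norm gives

$$\|u\|^2=\lim_{t\to\infty}\|e^{-itH}u\|^2+\int_0^\infty\|We^{-itH}u\|^2dt.\tag{2.1}$$

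### 2.2. Spectral subspaces and asymptotic dynamics

Let $\mathcal H_{\rm b}$ be the closed span of the eigenvectors of $H$ with real eigenvalues. If $Hu=\lambda u$ or $H^*u=\lambda u$ with $\lambda$ real, taking imaginary parts shows that $Wu=0$. Hence $H$ and $H^*$ have the same eigenvectors for real eigenvalues. The space $\mathcal H_{\rm b}$ reduces $H$, and $H=H_V$ on it.

As in [9], the space of asymptotically disappearing states is

$$\mathcal H_{\rm ads}=\Big\{\psi\in\mathcal H:\ \lim_{t\to\infty}\|e^{-itH}\psi\|=0\Big\}.$$

It is closed and invariant under the contractions $e^{-itH}$, $t\geq0$.

A superposition of a free wave and a vector of $\mathcal H_{\rm b}$ stays coherent, so the two must be treated together. We set

$$\mathcal H_{\rm as}=\mathcal H\oplus\mathcal H_{\rm b},\qquad H_{\rm as}=H_0\oplus H_V|_{\mathcal H_{\rm b}},\qquad U_t(u\oplus v)=e^{-itH_0}u+e^{-itH_V}v\in\mathcal H.$$

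Then $\|U_t\|^2\le2$ and $U_{t-\tau}=U_te^{i\tau H_{\rm as}}$.

### 2.3. The return map

Define

$$\Phi\rho=\int_0^\infty\mathcal J\mathcal S_t\rho\,dt.$$

By (2.1), $\Phi$ is completely positive and does not increase the trace. For a state $\rho$, the number $\operatorname{tr}\Phi^n\rho$ is the probability of at least $n$ jumps.

For a state $\rho$, put $\mathcal T_t^{(0)}\rho=\mathcal S_t\rho$ and, for $n\ge1$,

$$\nu_n(t)=\mathcal J\mathcal T^{(n-1)}_t\rho,\qquad\mathcal T_t^{(n)}\rho=\int_0^t\mathcal S_{t-\tau}\nu_n(\tau)\,d\tau.$$

Then $\nu_n\ge0$ and $\int_0^\infty\nu_n\,dt=\Phi^n\rho$. Iterating Duhamel's formula gives

$$\mathcal T_t\rho=\sum_{n<N}\mathcal T^{(n)}_t\rho+\int_0^t\mathcal T_{t-\tau}\nu_N(\tau)\,d\tau.\tag{2.2}$$

Since $\mathcal J$ is bounded, $\mathcal T_t=\sum_n\mathcal T_t^{(n)}$. The mean number of jumps is therefore

$$\int_0^\infty\operatorname{tr}(\mathcal J\mathcal T_t\rho)\,dt=\sum_{n\ge1}\operatorname{tr}\Phi^n\rho.\tag{2.3}$$

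## 3. Assumptions and main results

### 3.1. Hypotheses

Both hypotheses involve a number $\mu>1$.

**Hypothesis 1 (Decay of the potential).** *The function $\langle x\rangle^{2\mu}V$ is bounded.*

**Hypothesis 2 (Localization of the jumps).** *The operators $W\langle x\rangle^\mu$ and $\langle x\rangle^\mu W$ are bounded.*

For multiplication operators $W_j=g_j(x)$, Hypothesis 2 says that $\sum_j|g_j(x)|^2\le c\langle x\rangle^{-2\mu}$. It also holds for finitely many operators $g(x)f(-i\nabla)$ and their adjoints, if $g=O(\langle x\rangle^{-\mu})$ and $f$ is bounded together with its derivatives. Both hypotheses are preserved when $V$ and $W$ are multiplied by arbitrary real constants. Eigenvalues and resonances at zero energy are allowed.

Decreasing $\mu$ if necessary, we assume $\mu<3/2$. We fix

$$1<s<\mu,\qquad\beta=\mu-s,\qquad C=\langle x\rangle^{-s}.$$

By interpolation, Hypothesis 2 gives

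$$\|Wu\|_{a+\beta}\le c\|u\|_{a-s},\qquad0\le a\le s.\tag{3.1}$$

### 3.2. Main results

Our first theorem is asymptotic completeness.

**Theorem 3.1.** *Suppose that Hypotheses 1 and 2 hold. Then $\mathcal H_{\rm b}$ is finite-dimensional, and there are completely positive maps $\Omega:\mathfrak S_1(\mathcal H)\to\mathfrak S_1(\mathcal H_{\rm as})$ and $\Pi:\mathfrak S_1(\mathcal H)\to\mathfrak S_1(\mathcal H)$ such that, for every $\rho\in\mathfrak S_1(\mathcal H)$,*

$$\lim_{t\to\infty}\big\|\mathcal T_t\rho-U_t(\Omega\rho)U_t^*-\mathcal T_t\Pi\rho\big\|_{\rm tr}=0.\tag{3.2}$$

*The range of $\Pi$ lies in the span of finitely many eigenvectors of $\mathcal L$ with eigenvalues in $i\mathbb R$. Moreover,*

$$\operatorname{tr}\Omega\rho+\operatorname{tr}\Pi\rho=\operatorname{tr}\rho,\qquad\operatorname{tr}\Pi\rho=\lim_{n\to\infty}\operatorname{tr}\Phi^n\rho.$$

Thus the weight of the captured part $\Pi\rho$ is the probability of infinitely many jumps. The next theorem determines when the particle always escapes.

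**Theorem 3.2.** *Suppose that Hypotheses 1 and 2 hold. The following conditions are equivalent.*

1. *There is no stationary state.*
2. *For every $\rho\in\mathfrak S_1(\mathcal H)$, the limit of $e^{itH_0}(\mathcal T_t\rho)e^{-itH_0}$ as $t\to\infty$ exists in trace norm.*
3. *$\mathcal H_{\rm b}=\{0\}$, and the mean number of jumps (2.3) is bounded uniformly over all states.*

Both theorems depend on the following property of the dissipative operator $H$.

**Theorem 3.3.** *Suppose that Hypotheses 1 and 2 hold. For $0\le a\le s$ and $\psi\in\mathcal H_{\rm ads}\cap L^2_a$,*

$$\int_0^\infty\|e^{-itH}\psi\|_{a-s}^2\,dt\le c\|\psi\|_a^2.$$

For $a=s$ the left side is the mean lifetime of $\psi$. Our last theorem shows that $\mu=1$ cannot be allowed.

**Theorem 3.4.** *Let $V=0$ and $\mathfrak h=\mathbb C$. There exist a single jump operator $W$, with $W\langle x\rangle$ and $\langle x\rangle W$ bounded, and a state $\rho$ such that, for all $R,a>0$,*

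$$\lim_{t\to\infty}\operatorname{tr}\big(\mathbf 1_{|x|\le R}\,\mathcal T_t\rho\big)=\lim_{t\to\infty}\operatorname{tr}\big(\mathbf 1_{[a,\infty)}(H_0)\,\mathcal T_t\rho\big)=0.\tag{3.3}$$

*For this equation the conclusion of Theorem 3.1 is false.*

### 3.3. Applications and examples

The following corollary applies, for instance, to $V=0$ and normal jump operators of any size.

**Corollary 3.5.** *Suppose that Hypotheses 1 and 2 hold, that $H_V$ has no eigenvalue, and that $\sum_jW_jW_j^*\le W^*W$. Then the conditions of Theorem 3.2 are satisfied.*

Without the last assumption, the jumps alone can bind the particle. Let $V=0$ and $\mathfrak h=\mathbb C$. Take a unit vector $\psi\in C_c^\infty(\{1<|x|<2\})$ and put

$$\zeta=\langle\psi,H_0\psi\rangle-\tfrac i2,\qquad\varphi=(H_0-\zeta)\psi.$$

Then

$$\langle\varphi,\psi\rangle=-\tfrac i2,\qquad\big(H_0-2i|\varphi\rangle\langle\varphi|\big)\psi=\zeta\psi.\tag{3.4}$$

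For $W=2|\psi\rangle\langle\varphi|$, the state $|\psi\rangle\langle\psi|$ is stationary. Hence the term $\mathcal T_t\Pi\rho$ in (3.2) is needed even when $V=0$.

**Remark 3.6.** In [8], the existence of (1.2) is called a weak form of asymptotic completeness, and the stronger form includes invertibility. Invertibility does not extend to arbitrary coupling, even in the absence of capture.

Indeed, let $\psi',\varphi'$ be translates of $\psi,\varphi$ by a vector of length $5$. Set $W_1=2|e\rangle\langle\varphi|$ and $W_2=2|e\rangle\langle\varphi'|$, with $e\in C_c^\infty$ a unit vector. The operator $H$ does not depend on $e$. By Proposition 4.5(ii) below, applied to an orthonormal sequence supported in a fixed ball, we can choose $e$ with $\operatorname{tr}\Phi(|e\rangle\langle e|)\le\frac12$. Then $\operatorname{tr}\Phi^n\rho\le2^{1-n}$ for all states, so the conditions of Theorem 3.2 hold. However, $\xi=|\psi\rangle\langle\psi|-|\psi'\rangle\langle\psi'|$ satisfies $\mathcal L\xi=-\xi$, and therefore $\Omega\xi=0$.

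### 3.4. Organisation of the paper and ingredients of the proof

Section 4 contains resolvent bounds for $H$. They yield the scattering theory of $e^{-itH}$ and the compactness of $\Phi^2$. In Section 5 we prove Theorem 3.3, combining the regularized Stone formula of [9] with an incoming/outgoing decomposition in the manner of Enss [7].

Section 6 treats the Lindblad evolution. The map $\Phi$ is the Birman–Schwinger operator of $\mathcal L$ at frequency zero. A fixed point $\omega$ of $\Phi$ gives a formal stationary solution $\int_0^\infty\mathcal S_t\omega\,dt$, which could a priori have infinite trace, like the invariant measure of a null recurrent Markov process. Theorem 3.3 shows that its trace is finite. Theorem 3.1 then follows from (2.2). Two computations for the Laplacian are placed in the appendices.

## 4. Spectral singularities

Hypotheses 1 and 2 are in force from here on, except in Section 6.4. We use three classical results.

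**(F1)** *Limiting absorption* [1, 13]. The compact operators $G_0(z)=C\mathcal R_0(z)C$ extend continuously in norm to each closed half-plane $\overline{\mathbb C^\pm}$, and tend to $0$ as $|z|\to\infty$. For $\operatorname{Im}k\ge0$, the kernel of $\mathcal R_0(k^2)$ is $e^{ik|x-y|}/(4\pi|x-y|)$.

**(F2)** *Kato's criterion* ([15], [17, Theorems XIII.25 and XIII.30]). If $L$ is self-adjoint, $Y$ is bounded and $I$ is an interval, then, with a universal constant $c$,

$$\int_{\mathbb R}\|Ye^{-itL}\mathbf 1_I(L)u\|^2dt\le c\sup_{\operatorname{Re}z\in I,\ \operatorname{Im}z>0}\|Y\mathcal R_L(z)Y^*\|\;\|u\|^2.$$

**(F3)** *The Agmon–Kato theorem* [1, 14]. The operator $H_V$ has no positive eigenvalue. If $\lambda>0$ and $\phi\in L^2_{-s}$ satisfies $\phi=-\mathcal R_0(\lambda+i0)V\phi$, then $\phi=0$.

For bounded $Y$ and $\varepsilon>0$, Plancherel's theorem gives

$$\int_{\mathbb R}\|Y\mathcal R_H(\lambda+i\varepsilon)u\|^2d\lambda=2\pi\int_0^\infty e^{-2\varepsilon t}\|Ye^{-itH}u\|^2dt.\tag{4.1}$$

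The same identity for $\pm H_0$, together with (F1) and (F2), gives

$$\int_{\mathbb R}\|Ce^{-itH_0}u\|^2dt+\sup_{\varepsilon\ne0}\int_{\mathbb R}\|C\mathcal R_0(\lambda+i\varepsilon)u\|^2d\lambda\le c\|u\|^2.\tag{4.2}$$

### 4.1. The Birman–Schwinger operator

The perturbation $B=V-\frac i2W^*W$ maps $L^2_{-s}$ to $L^2_s$, so $B=CMC$ with $M$ bounded. Put

$$A(z)=\mathrm{Id}+G_0(z)M,\qquad Z=\langle x\rangle^\beta W.$$

By (3.1), $Z$ is bounded from $L^2_{-s}$ to $\mathcal H\otimes\ell^2$.

By the analytic Fredholm theorem, $\mathcal R_H$ is meromorphic on $\mathbb C\setminus[0,\infty)$, and its poles are eigenvalues of finite multiplicity. A point $z\notin[0,\infty)$ is in the resolvent set exactly when $A(z)$ is invertible. In that case

$$C\mathcal R_H=A^{-1}C\mathcal R_0,\qquad A^{-1}=\mathrm{Id}-C\mathcal R_HCM,\qquad\mathcal R_H=\mathcal R_0-\mathcal R_0CMA^{-1}C\mathcal R_0.\tag{4.3}$$

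In the terminology of [9], $\lambda\ge0$ is an outgoing/incoming *spectral singularity* if $A(\lambda\pm i0)$ is not invertible. Positive incoming singularities do occur [21], and we will need no information about them. The outgoing ones are restricted by the following sign argument, which is used in [9, 21].

**Lemma 4.1.** *Let $\lambda\in\mathbb R$ and $\phi\in L^2_{-s}$ satisfy $\phi=-\mathcal R_0(\lambda+i0)B\phi$. Then $W\phi=0$. If $\lambda>0$, then $\phi=0$.*

*Proof.* We have

$$\tfrac12\|W\phi\|^2=\operatorname{Im}\langle B\phi,\phi\rangle=-\operatorname{Im}\langle B\phi,\mathcal R_0(\lambda+i0)B\phi\rangle\le0.$$

So $W\phi=0$ and $B\phi=V\phi$. The last assertion is (F3). ∎

Zero may be a spectral singularity. The next proposition shows that it is then isolated and of finite order, and that it is weakened by multiplication with $Z$.

**Proposition 4.2.** *There exist $\delta,\eta>0$ such that every $z\notin[0,\infty)$ with $|z|<\delta$ is in the resolvent set of $H$ and satisfies*

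$$\|C\mathcal R_H(z)C\|\le c|z|^{-1},\qquad\|Z\mathcal R_H(z)C\|\le c|z|^{-\frac12+\eta},\qquad\|Z\mathcal R_H(z)Z^*\|\le c.$$

*Proof.* See Appendix A. ∎

Let $\Lambda$ consist of $0$ and the negative eigenvalues of $H$.

**Corollary 4.3.** *The set $\Lambda$ is finite and $\dim\mathcal H_{\rm b}<\infty$. The function $A(z)^{-1}$ is continuous on $\overline{\mathbb C^+}\setminus\Lambda$, tends to $\mathrm{Id}$ at infinity, and is $O(|z-\lambda|^{-1})$ at each $\lambda\in\Lambda$. The function $Z\mathcal R_H(z)$ is bounded near the negative points of $\Lambda$.*

*Proof.* The negative eigenvalues form a bounded set which can accumulate only at $0$. Proposition 4.2 excludes this. They are simple poles of $\mathcal R_H$, because $\|\mathcal R_H(z)\|\le1/\operatorname{Im}z$ on $\mathbb C^+$. The residues have range in $\mathcal H_{\rm b}\subset\operatorname{Ker}Z$.

There is no positive eigenvalue, by (F3). The space $C\operatorname{Ker}H$ is contained in the finite-dimensional space $\operatorname{Ker}A(0)$. The assertions on $A^{-1}$ follow from (F1), Lemma 4.1, Proposition 4.2 and (4.3). ∎

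### 4.2. Regularized smoothness and scattering for $H$

Results like the next one go back to Davies [4] and Simon [19]. The regularization of [9] gives a short proof.

**Proposition 4.4.** *There is a contraction $Q:\mathcal H\to\mathcal H_{\rm as}$ such that, for all $u\in\mathcal H$,*

$$\lim_{t\to\infty}\|e^{-itH}u-U_tQu\|=0,\qquad\|Qu\|=\lim_{t\to\infty}\|e^{-itH}u\|.$$

*Proof.* Let

$$r(z)=\prod_{\lambda\in\Lambda}\frac{z-\lambda}{z-i}.$$

On the strip $0<\operatorname{Im}z\le\frac12$, the function $r(z)A(z)^{-1}$ is bounded by Corollary 4.3. Also, $r$ is a polynomial in $(z-i)^{-1}$, and

$$\mathcal R_H(z)\big(\mathcal R_H(i)-(z-i)^{-1}\big)=-(z-i)^{-1}\mathcal R_H(i).$$

Hence, on this strip,

$$C\mathcal R_H(z)r(H)=r(z)A(z)^{-1}C\mathcal R_0(z)+O(\langle z\rangle^{-1}).$$

By (4.1) and (4.2), $t\mapsto Ce^{-itH}u$ is square integrable on $\mathbb R_+$ for $u\in\operatorname{Ran}r(H)$. Duhamel's formula and the dual of the first bound in (4.2) give

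$$\|e^{it'H_0}e^{-it'H}u-e^{itH_0}e^{-itH}u\|^2\le c\int_t^{t'}\|Ce^{-i\tau H}u\|^2d\tau.$$

So $e^{itH_0}e^{-itH}u$ converges for $u$ in the closure of $\operatorname{Ran}r(H)$. This closure contains $\mathcal H_{\rm b}^\perp$, because $r(H)^*$ is injective on that reducing subspace. For $u\in\mathcal H_{\rm b}^\perp$ and $v\in\mathcal H_{\rm b}$, set $Q(u+v)=(\lim e^{itH_0}e^{-itH}u)\oplus v$. ∎

In particular $\operatorname{Ker}Q=\mathcal H_{\rm ads}$, and (2.1) gives

$$\operatorname{tr}(Q\rho Q^*)=\operatorname{tr}\rho-\operatorname{tr}\Phi\rho.\tag{4.4}$$

### 4.3. Compactness of the return map

Define the contraction $K:\mathcal H\to L^2(\mathbb R_+;\mathcal H\otimes\ell^2)$ by $(Ku)(t)=We^{-itH}u$.

**Proposition 4.5.** *(i) $\langle x\rangle^\beta K$ is bounded. (ii) $K\langle x\rangle^{-\beta}$ is compact. (iii) $\Phi^2$ is compact on $\mathfrak S_1(\mathcal H)$.*

*Proof.* (i) By Proposition 4.2 and Corollary 4.3, $Z\mathcal R_H(z)Z^*$ is bounded on $\mathbb C^+$. We pass to a dilation, as in [18]. By Sz.-Nagy's theorem [20], there is a self-adjoint operator $L$ on a larger space such that $e^{-itH}=P_{\mathcal H}e^{-itL}|_{\mathcal H}$ for $t\ge0$, where $P_{\mathcal H}$ is the orthogonal projection onto $\mathcal H$. For $Y=ZP_{\mathcal H}$ we have $Y\mathcal R_L(z)Y^*=Z\mathcal R_H(z)Z^*$ on $\mathbb C^+$. Now (F2) gives (i).

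(ii) It suffices to treat $KC$, since $\langle x\rangle^{-\beta}$ is the norm limit of $C\langle x\rangle^{s-\beta}\mathbf 1_{|x|\le R}$. Up to a constant factor, the Fourier transform of $KCu$ in time is $F(\lambda)u$, where

$$F(\lambda)=W\mathcal R_H(\lambda+i0)C=WC^{-1}A(\lambda+i0)^{-1}G_0(\lambda+i0).$$

The function $F$ has compact values and is norm continuous off $\Lambda$. By Proposition 4.2 and Corollary 4.3, $\|F(\cdot)\|\in L^2_{\rm loc}(\mathbb R)$. Approximating $F$ by step functions shows that $u\mapsto\mathbf 1_{[-R,R]}Fu$ is compact for each $R$.

For large $R$ and $|\lambda|>R$, we have $\|F(\lambda)u\|\le c\|C\mathcal R_0(\lambda+i0)Cu\|$. Split $Cu$ into its spectral parts for $H_0<R/2$ and $H_0\ge R/2$. The spectral theorem for the first part and (F2) for the second give

$$\int_{|\lambda|>R}\|F(\lambda)u\|^2d\lambda\le c\Big(R^{-1}+\sup_{|z|\ge R/2}\|G_0(z)\|\Big)\|u\|^2.$$

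The factor in parentheses tends to zero, so $KC$ is compact.

(iii) Let $\operatorname{tr}_2$ be the partial trace over $L^2(\mathbb R_+)\otimes\ell^2$. Then $\Phi\rho=\operatorname{tr}_2(K\rho K^*)$. By (i), $\Phi\rho=\langle x\rangle^{-\beta}(\Phi_1\rho)\langle x\rangle^{-\beta}$ with $\Phi_1$ bounded on $\mathfrak S_1$. Hence

$$\Phi^2\rho=\operatorname{tr}_2\big(K'(\Phi_1\rho)K'^*\big),\qquad K'=K\langle x\rangle^{-\beta}.$$

Finite-rank approximations of $K'$ give finite-rank approximations of $\Phi^2$ in norm. ∎

## 5. Asymptotically disappearing states

### 5.1. The regularized Stone formula at zero energy

Let $\delta_0=\delta/10$, with $\delta$ as in Proposition 4.2. The following is a local version of the argument by which Faupin and Frantz [9] characterize $\mathcal H_{\rm ads}$.

**Proposition 5.1.** *For $\psi\in\mathcal H_{\rm ads}$ and $z\in\mathbb C^+$ with $\operatorname{Re}z\le2\delta_0$,*

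$$\|\mathcal R_H(z)\psi\|\le c\langle z\rangle^{-1}\|\psi\|.$$

*Proof.* Fix $y\in\mathcal H$. For any $\psi\in\mathcal H$ and nonreal $z$ with $|z|<\delta$, set $h_\psi(z)=z\langle y,\mathcal R_H(z)\psi\rangle$. By (4.3),

$$h_\psi(z)=z\langle y,\mathcal R_0(z)\psi\rangle-\big\langle C\mathcal R_0(\bar z)y,\ M\,zA(z)^{-1}\,C\mathcal R_0(z)\psi\big\rangle.\tag{5.1}$$

The factor $z$ removes the singularity: by Proposition 4.2, $zA(z)^{-1}$ is bounded on both sides of the real axis. In particular $h_\psi(z)=O(|\operatorname{Im}z|^{-2})$.

A holomorphic function with such growth has distributional boundary values from above and below. It extends holomorphically across any interval on which they agree [12, Theorems 3.1.11 and 3.1.12]. Let

$$j_\psi=h_\psi(\cdot+i0)-h_\psi(\cdot-i0)\qquad\text{on }I=(-\delta/2,\delta/2).$$

The first term of (5.1) contributes $2\pi i\lambda$ times the spectral measure of $H_0$ associated with $y$ and $\psi$. By (4.2), the second term has $L^1(I)$ norm at most $c\|y\|\|\psi\|$ on each nearby horizontal line. So $j_\psi$ is a measure, and

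$$|j_\psi|(I)\le c\|y\|\|\psi\|.$$

For $t\ge0$ and $z$ in the resolvent set,

$$\mathcal R_H(z)e^{-itH}=e^{-itz}\mathcal R_H(z)-i\int_0^te^{-i(t-\tau)z}e^{-i\tau H}d\tau.$$

The last term is entire. Thus $j_{e^{-itH}\psi}=e^{-it\lambda}j_\psi$, and

$$|j_\psi|(I)\le c\|y\|\|e^{-itH}\psi\|\qquad\text{for all }t\ge0.$$

Now let $\psi\in\mathcal H_{\rm ads}$. Then $j_\psi=0$, so $h_\psi$ is holomorphic for $|z|<\delta/2$. Consequently $\langle y,\mathcal R_H(z)\psi\rangle$ is meromorphic near the closed region $\{\operatorname{Im}z\ge0,\ \operatorname{Re}z\le2\delta_0\}$, with at most simple poles at the points of $\Lambda$. The residues vanish, because

$$\varepsilon\|\mathcal R_H(\lambda+i\varepsilon)\psi\|\le\varepsilon\int_0^\infty e^{-\varepsilon t}\|e^{-itH}\psi\|\,dt\longrightarrow0\qquad(\varepsilon\to0^+).$$

For large $z$ in this region, a Neumann series gives $\|\mathcal R_H(z)\|\le c/|z|$. Hence $\langle z\rangle\langle y,\mathcal R_H(z)\psi\rangle$ is bounded on the region, for each $y\in\mathcal H$ and $\psi\in\mathcal H_{\rm ads}$. The uniform boundedness principle concludes the proof. ∎

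Fix a smooth function $\chi:\mathbb R\to[0,1]$, equal to $0$ on $(-\infty,\delta_0/2]$ and to $1$ on $[\delta_0,\infty)$.

**Corollary 5.2.** *For $\psi\in\mathcal H_{\rm ads}$,*

$$\int_0^\infty\Big(\|Ce^{-itH}\psi\|^2+\|(1-\chi(H_0))e^{-itH}\psi\|^2\Big)dt\le c\|\psi\|^2.$$

*Proof.* We use (4.1) with $z=\lambda+i\varepsilon$. Proposition 5.1 bounds the integrals over $\lambda\le2\delta_0$. For $\lambda\ge2\delta_0$, Corollary 4.3 gives $\|C\mathcal R_H(z)\psi\|\le c\|C\mathcal R_0(z)\psi\|$. In the same range, the identity $\mathcal R_H\psi=\mathcal R_0(\psi-CMC\mathcal R_H\psi)$ gives

$$\|(1-\chi(H_0))\mathcal R_H(z)\psi\|\le c\langle z\rangle^{-1}\big(\|\psi\|+\|C\mathcal R_H(z)\psi\|\big).$$

It remains to apply (4.2). ∎

### 5.2. Proof of Theorem 3.3

We need a standard splitting into outgoing and incoming parts.

**Lemma 5.3.** *There are bounded operators $P_\pm$ with $P_++P_-=\chi(H_0)$ such that*

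$$\|P_-e^{-itH_0}C\|+\|P_+e^{itH_0}C\|\le c\langle t\rangle^{-s}\quad(t\ge0),\qquad\int_0^\infty\|CP_-e^{-itH_0}u\|^2dt\le c\|u\|^2.$$

*Proof.* See Appendix B. ∎

*Proof of Theorem 3.3.* Let $u(t)=e^{-itH}\psi$. For $0\le t\le T$, we write Duhamel's formula from each end of the time interval:

$$u(t)=e^{-itH_0}\psi-i\int_0^te^{-i(t-\tau)H_0}CMCu(\tau)\,d\tau,$$

$$u(t)=e^{i(T-t)H_0}u(T)+i\int_t^Te^{i(\tau-t)H_0}CMCu(\tau)\,d\tau.$$

Apply $P_-$ to the first identity and $P_+$ to the second, and let $T\to\infty$. Since $u(T)\to0$, Lemma 5.3 gives

$$\|\chi(H_0)u(t)-P_-e^{-itH_0}\psi\|\le c\int_0^\infty\langle t-\tau\rangle^{-s}\|Cu(\tau)\|\,d\tau.$$

As $s>1$, Young's inequality and Corollary 5.2 yield

$$\int_0^\infty\|e^{-itH}\psi-P_-e^{-itH_0}\psi\|^2dt\le c\|\psi\|^2.\tag{5.2}$$

By Lemma 5.3, the map $\psi\mapsto P_-e^{-itH_0}\psi$ is bounded from $L^2$ to $L^2(\mathbb R_+;L^2_{-s})$, and from $L^2_s$ to $L^2(\mathbb R_+;L^2)$. By interpolation it is bounded from $L^2_a$ to $L^2(\mathbb R_+;L^2_{a-s})$ for $0\le a\le s$. Together with (5.2), this proves the theorem. ∎

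## 6. Large-time behavior of the Lindblad evolution

### 6.1. Stationary states and the captured subspace

By Proposition 4.5, $\operatorname{Ker}(\mathrm{Id}-\Phi)$ is finite-dimensional and the orbits of $\Phi$ are relatively compact. By the mean ergodic theorem, the Cesàro means of $\Phi^n$ converge strongly to a positive projection onto this kernel. The kernel therefore has a basis $\omega_1,\dots,\omega_m$ consisting of states, where $m\ge0$.

**Proposition 6.1.** *Let $\omega$ be a state with $\Phi\omega=\omega$. Then $\varrho=\int_0^\infty\mathcal S_t\omega\,dt$ converges in trace norm. Moreover $\mathcal J\varrho=\omega$, $\mathcal L\varrho=0$, and*

$$\operatorname{Ran}\omega\subset\overline{\operatorname{Ran}\varrho}\subset\mathcal H_{\rm ads}.$$

*Proof.* Write $\omega=\sum_np_n|\psi_n\rangle\langle\psi_n|$ with $p_n>0$. By (4.4), $Q\psi_n=0$, so $\psi_n\in\mathcal H_{\rm ads}$. Consider the moments

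$$m_a=\operatorname{tr}(\langle x\rangle^{2a}\omega)=\sum_np_n\|\psi_n\|_a^2\in[1,\infty].$$

For $0\le a\le s$, the equation $\omega=\Phi\omega$, the bound (3.1) and Theorem 3.3 give

$$m_{a+\beta}=\sum_np_n\int_0^\infty\|We^{-itH}\psi_n\|^2_{a+\beta}\,dt\le c\sum_np_n\int_0^\infty\|e^{-itH}\psi_n\|^2_{a-s}\,dt\le c\,m_a.$$

Since $m_0=1$, finitely many steps give $m_s<\infty$. Theorem 3.3 with $a=s$ now shows that

$$\int_0^\infty\operatorname{tr}\mathcal S_t\omega\,dt\le c\,m_s<\infty.$$

We have $\mathcal J\varrho=\Phi\omega=\omega$ and

$$\mathcal S_t\varrho=\varrho-\int_0^t\mathcal S_\tau\omega\,d\tau.\tag{6.1}$$

Hence $\mathcal L\varrho=-\omega+\omega=0$. If $\langle y,\varrho y\rangle=0$, then $\langle y,\omega y\rangle=0$ by continuity at $t=0$. This is the first inclusion. The second follows from the invariance of $\mathcal H_{\rm ads}$. ∎

Let $\varrho_i$ correspond to $\omega_i$. From now on put

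$$\varrho=\sum_{i=1}^m\varrho_i,\qquad\mathcal K=\overline{\operatorname{Ran}\varrho},\qquad\mathcal Y=P\,\mathfrak S_1(\mathcal H)P,$$

where $P$ is the orthogonal projection onto $\mathcal K$. We write $P^\perp=\mathrm{Id}-P$. If $m=0$, then $\mathcal K=\{0\}$.

**Lemma 6.2.** *For every state $\rho$, the sequence $\varepsilon_N=\operatorname{tr}(P^\perp\Phi^N\rho)$ decreases to $0$.*

*Proof.* By (6.1), $\mathcal J\mathcal S_t\varrho\le\sum_i\omega_i$, so $\operatorname{tr}(P^\perp\Phi\varrho)=0$. Let $\Phi^*$ be the dual map on bounded operators. The positive contraction $\Phi^*(P^\perp)$ thus vanishes on $\mathcal K$, and so $\Phi^*(P^\perp)\le P^\perp$. Hence $\varepsilon_N$ is nonincreasing. Its Cesàro means tend to $0$, since all fixed points of $\Phi$ belong to $\mathcal Y$. ∎

**Proposition 6.3.** *There exist a finite set $\Theta\subset\mathbb R$ and bounded finite-rank maps $\mathcal E_\theta$ on $\mathcal Y$, with $\mathcal L\mathcal E_\theta=i\theta\mathcal E_\theta$, such that $\mathcal V_t=\sum_{\theta\in\Theta}e^{i\theta t}\mathcal E_\theta$ satisfies*

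$$\lim_{t\to\infty}\|\mathcal T_t\xi-\mathcal V_t\xi\|_{\rm tr}=0,\qquad\xi\in\mathcal Y.$$

*For all real $t,t'$, the map $\mathcal V_t$ is a completely positive, trace-preserving contraction, and $\mathcal V_t\mathcal V_{t'}=\mathcal V_{t+t'}$.*

*Proof.* The set

$$\mathcal C=\{\varrho^{1/2}X\varrho^{1/2}:\|X\|\le1\}$$

is relatively compact in $\mathfrak S_1$, because $\varrho^{1/2}$ is Hilbert–Schmidt. If $0\le\xi\le\varrho$, then $0\le\mathcal T_t\xi\le\varrho$, so the orbit of $\xi$ stays in $\mathcal C$. Such $\xi$ span a dense subspace of $\mathcal Y$. Hence $\mathcal Y$ is invariant, and all orbits in $\mathcal Y$ are relatively compact.

We apply the Jacobs–de Leeuw–Glicksberg theorem [6, Theorem V.2.14]. For a strongly continuous semigroup with relatively compact orbits, it splits the space as a topological direct sum of two parts: the vectors whose orbits tend to zero, and the closed span of the eigenvectors of the generator with eigenvalues in $i\mathbb R$. We show that the second part is finite-dimensional.

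First let $\xi\in\mathcal Y$ be a stationary state. Duhamel's formula gives

$$\xi=\mathcal S_t\xi+\int_0^t\mathcal S_\tau\mathcal J\xi\,d\tau.$$

Since $\mathcal K\subset\mathcal H_{\rm ads}$, the first term tends to zero. Thus $\xi=\int_0^\infty\mathcal S_\tau\mathcal J\xi\,d\tau$, and $\mathcal J\xi$ is a fixed point of $\Phi$. So $\xi$ is a combination of the linearly independent operators $\varrho_i$. Its coefficients are real and bounded independently of $\xi$. Therefore $\xi\le c_0\varrho$ for a fixed $c_0$.

Next let $\xi\in\mathcal Y$ satisfy $\mathcal L\xi=i\theta\xi$ and $\|\xi\|_{\rm tr}=1$. Apply $\mathcal T_t$ entrywise to the positive block matrix

$$\begin{pmatrix}|\xi^*|&\xi\\ \xi^*&|\xi|\end{pmatrix}.$$

By complete positivity,

$$|\langle u,\xi v\rangle|\le\langle u,(\mathcal T_t|\xi^*|)u\rangle^{1/2}\,\langle v,(\mathcal T_t|\xi|)v\rangle^{1/2}.$$

The time averages of $\mathcal T_t|\xi^*|$ and $\mathcal T_t|\xi|$ converge to stationary states in $\mathcal Y$. Averaging and using the Cauchy–Schwarz inequality, we get

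$$|\langle u,\xi v\rangle|\le c_0\|\varrho^{1/2}u\|\|\varrho^{1/2}v\|.$$

Hence $\xi\in c_0\mathcal C$, and each eigenspace is finite-dimensional.

If $\xi'$ is an eigenvector for $i\theta'\ne i\theta$, then $\xi$ is the limit of the time averages of $e^{-i\theta t}\mathcal T_t(\xi-\xi')$. So $\|\xi-\xi'\|_{\rm tr}\ge1$. Since $\mathcal C$ is relatively compact, there are only finitely many eigenvalues in $i\mathbb R$.

Let $\mathcal E_\theta$ be the projections onto the eigenspaces in the resulting direct sum. This gives the convergence and the group law. Choose $t_n\to\infty$ with $e^{i\theta t_n}\to1$ for all $\theta\in\Theta$. Then $\mathcal V_t$ is the strong limit of $\mathcal T_{t+t_n}$ on $\mathcal Y$, which gives its remaining properties. ∎

### 6.2. Proof of Theorem 3.1

By linearity it suffices to consider a state $\rho$. With $\nu_n$ as in Section 2.3, define

$$\Omega_0\rho=Q\rho Q^*,\qquad\Omega_n\rho=\int_0^\infty e^{i\tau H_{\rm as}}Q\nu_n(\tau)Q^*e^{-i\tau H_{\rm as}}\,d\tau\quad(n\ge1).$$

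These maps are completely positive. By (4.4),

$$\operatorname{tr}\Omega_n\rho=\operatorname{tr}\Phi^n\rho-\operatorname{tr}\Phi^{n+1}\rho.$$

So $\Omega\rho=\sum_n\Omega_n\rho$ converges in trace norm, and $\operatorname{tr}\Omega\rho=1-\lim\operatorname{tr}\Phi^n\rho$. Proposition 4.4 and dominated convergence give, for each $n$,

$$\lim_{t\to\infty}\|\mathcal T_t^{(n)}\rho-U_t(\Omega_n\rho)U_t^*\|_{\rm tr}=0.\tag{6.2}$$

We turn to the last term of (2.2). For $\nu\ge0$, the identity $\nu-P\nu P=P^\perp\nu+P\nu P^\perp$ gives

$$\|\nu-P\nu P\|_{\rm tr}\le2(\operatorname{tr}\nu)^{1/2}(\operatorname{tr}P^\perp\nu)^{1/2}.$$

By the Cauchy–Schwarz inequality,

$$\int_0^\infty\|\nu_N(\tau)-P\nu_N(\tau)P\|_{\rm tr}\,d\tau\le2\varepsilon_N^{1/2}.\tag{6.3}$$

Define the completely positive maps

$$\Pi_N\rho=\int_0^\infty\mathcal V_{-\tau}\big(P\nu_N(\tau)P\big)\,d\tau\in\operatorname{Ran}\mathcal V_0.$$

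By Proposition 6.3 and dominated convergence,

$$\int_0^t\mathcal T_{t-\tau}\big(P\nu_N(\tau)P\big)\,d\tau-\mathcal V_t\Pi_N\rho\longrightarrow0\qquad(t\to\infty).$$

Combining this with (2.2), (6.2) and (6.3), we obtain

$$\limsup_{t\to\infty}\big\|\mathcal T_t\rho-U_t(\Omega\rho)U_t^*-\mathcal V_t\Pi_N\rho\big\|_{\rm tr}\le2\varepsilon_N^{1/2}+2\sum_{n\ge N}\operatorname{tr}\Omega_n\rho.\tag{6.4}$$

The right side tends to $0$ as $N\to\infty$, by Lemma 6.2.

On $\operatorname{Ran}\mathcal V_0$, the maps $\mathcal V_t$ form a group of contractions, hence of isometries. Therefore (6.4) shows that $\Pi_N\rho$ is a Cauchy sequence. Let $\Pi\rho$ be its limit. The map $\Pi$ is completely positive, its range lies in $\operatorname{Ran}\mathcal V_0$, and $\mathcal V_t\Pi=\mathcal T_t\Pi$. Letting $N\to\infty$ in (6.4) proves (3.2).

Finally, $\operatorname{tr}\Pi_N\rho=\operatorname{tr}\Phi^N\rho-\varepsilon_N$, which gives both trace identities. The assertion on $\mathcal H_{\rm b}$ is part of Corollary 4.3. ∎

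### 6.3. Proofs of Theorem 3.2 and Corollary 3.5

*Proof of Theorem 3.2.* Assume (1). An eigenvector of $H$ with a real eigenvalue would give a stationary state, so $\mathcal H_{\rm b}=\{0\}$. By Proposition 6.1, $\mathcal K=\{0\}$. Thus $\Pi=0$, and (3.2) gives (2). By Lemma 6.2, $\Phi^N\to0$ strongly. Since $\Phi^2$ is compact, $\|\Phi^N\|\to0$, and hence the decay is exponential. Now (2.3) gives (3).

Conversely, let $\xi$ be a stationary state. Then $e^{itH_0}\xi e^{-itH_0}$ has trace one and tends to zero in the weak operator topology. So (2) fails.

If the mean number of jumps for $\xi$ is finite, then $\operatorname{tr}\mathcal J\xi=0$, that is, $W\xi=0$. In that case $\xi$ commutes with $e^{-itH_V}$. A finite-dimensional eigenspace of $\xi$ for a positive eigenvalue then contains an eigenvector of $H_V$ annihilated by $W$. So $\mathcal H_{\rm b}\neq\{0\}$, and (3) fails. ∎

*Proof of Corollary 3.5.* We use a commutation argument familiar from the theory of quantum Markov semigroups; compare [11]. Suppose that $\xi$ is a stationary state, and put $\Gamma=W^*W-\sum_jW_jW_j^*\ge0$. Unitary conjugation preserves the Hilbert–Schmidt norm, so the Hamiltonian part of $\mathcal L$ does not contribute to $\operatorname{tr}(\xi\mathcal L\xi)$. Hence

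$$0=2\operatorname{tr}(\xi\mathcal L\xi)=-\sum_j\|[W_j,\xi]\|_{\rm HS}^2-\operatorname{tr}(\xi\Gamma\xi).$$

Thus $\xi$ commutes with every $W_j$ and $W_j^*$, and $\Gamma\xi=0$. The sum over $j$ in (1.1), evaluated at $\xi$, equals $-\Gamma\xi=0$. So the nonzero compact operator $\xi$ commutes with $e^{-itH_V}$. This forces $H_V$ to have an eigenvalue, a contradiction. ∎

### 6.4. Proof of Theorem 3.4

Let $\psi,\varphi,\zeta$ be as in (3.4). For $n\ge0$, set

$$\psi_n(x)=2^{-3n/2}\psi(2^{-n}x),\qquad\varphi_n(x)=2^{-3n/2}\varphi(2^{-n}x),$$

and

$$W=2\sum_{n\ge0}2^{-n}|\psi_{n+1}\rangle\langle\varphi_n|.$$

The functions $\psi_n,\varphi_n$ are supported in the disjoint shells $2^n<|x|<2^{n+1}$. It follows that $W\langle x\rangle$ and $\langle x\rangle W$ are bounded, and that $W^*W=4\sum_n4^{-n}|\varphi_n\rangle\langle\varphi_n|$. By (3.4) and scaling,

$$H\psi_n=4^{-n}\zeta\psi_n,\qquad W\psi_n=-i2^{-n}\psi_{n+1}.$$

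The states $\pi_n=|\psi_n\rangle\langle\psi_n|$ therefore satisfy

$$\mathcal L\pi_n=4^{-n}(\pi_{n+1}-\pi_n).$$

Take $\rho=\pi_0$. Then $\mathcal T_t\rho=\sum_np_n(t)\pi_n$, where $p(t)$ is the law of the pure birth process with rates $4^{-n}$. Each $p_n(t)$ tends to $0$. This gives the first limit in (3.3). The second follows from

$$\sum_np_n(t)\langle\psi_n,H_0\psi_n\rangle=\langle\psi,H_0\psi\rangle\sum_n4^{-n}p_n(t)\longrightarrow0.$$

Suppose that the conclusion of Theorem 3.1 held. Here $\mathcal H_{\rm b}=\{0\}$ and $U_t=e^{-itH_0}$. Both subtracted terms in (3.2) are positive, so each would satisfy (3.3). The orbit $\mathcal T_t\Pi\rho$ is relatively compact and has constant trace, so the first limit forces $\Pi\rho=0$. The second limit gives $\operatorname{tr}(\mathbf 1_{[a,\infty)}(H_0)\Omega\rho)=0$ for all $a>0$, so $\Omega\rho=0$. This contradicts $\operatorname{tr}\rho=1$. ∎

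## Appendix A. Appendix to Section 4

We prove Proposition 4.2. The separation of zero-energy resonances from eigenfunctions follows Jensen and Kato [13]. We need only bounds rather than expansions, which is why Hypothesis 1 suffices.

Let

$$\mathcal N=\{\phi\in L^2_{-s}:\ \phi=-\mathcal R_0(0)B\phi\}.$$

This space is finite-dimensional. For $\phi\in\mathcal N$, write $g=-V\phi$. By Lemma 4.1,

$$Z\phi=0,\qquad B\phi=B^*\phi=-g,\qquad\phi=\mathcal R_0(0)g.\tag{A.1}$$

**Lemma A.1.** *For $\phi\in\mathcal N$ we have $\phi=O(\langle x\rangle^{-1})$. If $\int g=0$, then $\phi=O(\langle x\rangle^{-2})$.*

*Proof.* Since $g\in L^2_1$ and $\sup_x\int|x-y|^{-2}\langle y\rangle^{-2}dy<\infty$, the function $\phi$ is bounded.

If $g=O(\langle x\rangle^{-b})$ with $b>2$ and $b\ne3$, its Newton potential is $O(\langle x\rangle^{-\min(b-2,1)})$. If in addition $b>3$, $b\ne4$ and $\int g=0$, it is $O(\langle x\rangle^{-\min(b-2,2)})$. Both bounds follow by splitting the integral at $|y|=|x|/2$, after subtracting $|x|^{-1}$ from $|x-y|^{-1}$ in the second case.

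Since $g=-V\phi$, each application improves the decay exponent of $\phi$ by any amount less than $2\mu-2$, until the stated exponent is reached. ∎

Let $\mathcal N_e=\{\phi\in\mathcal N:\int g=0\}$, which is contained in $L^2$. Fix a complement $\mathcal N_r$ of $\mathcal N_e$ in $\mathcal N$, and write accordingly $\phi=\phi_r+\phi_e$ and $g=g_r+g_e$. For $z=k^2$ with $\operatorname{Im}k>0$, set

$$D(z)=\mathcal R_0(z)-\mathcal R_0(0),\qquad q=|k|\,\|\phi_r\|_{-s}^2+|k|^2\|\phi_e\|_{-s}^2.$$

**Lemma A.2.** *There is $\gamma\in(0,\frac12)$ such that, for small $|z|$ and all $\phi\in\mathcal N$,*

$$\|D(z)g\|_{-s}\le c|k|^\gamma q^{1/2},\qquad q\le c\,|\langle g,D(z)g\rangle|.$$

*Proof.* The kernel of $D(z)$ is $d(|x-y|)$, where $d(r)=(e^{ikr}-1)/(4\pi r)$. We have

$$|d(r)|\le c\min(|k|,r^{-1}),\qquad|d'(r)|\le c\min(|k|^2,|k|r^{-1}).$$

Choose $\alpha\in(\frac32-s,\frac12)$, so that $|x|^{-\alpha}\in L^2_{-s}$, and let $\gamma=\frac12-\alpha$.

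Since $|d(r)|\le c|k|^{1-\alpha}r^{-\alpha}$ and $g_r=O(\langle x\rangle^{-1-2\mu})$,

$$\|D(z)g_r\|_{-s}\le c|k|^{1-\alpha}\|\phi_r\|_{-s}.$$

Integrating the bound $|d'(r)|\le c|k|^{2-\alpha}r^{-\alpha}$ gives

$$\big|d(|x-y|)-d(|x|)\big|\le c|k|^{2-\alpha}\big||x-y|^{1-\alpha}-|x|^{1-\alpha}\big|\le c|k|^{2-\alpha}|y|\,|x|^{-\alpha}.$$

As $\int g_e=0$ and $\int|y||g_e|<\infty$, it follows that

$$\|D(z)g_e\|_{-s}\le c|k|^{2-\alpha}\|\phi_e\|_{-s}.\tag{A.2}$$

This proves the first inequality.

By (A.2) at $z$ and at $\bar z$, the two cross terms in $\langle g,D(z)g\rangle$ are $O(|k|^\gamma q)$. By dominated convergence, as $k\to0$,

$$k^{-1}\langle g_r,D(z)g_r\rangle\to\frac i{4\pi}\Big|\int g_r\Big|^2,$$

$$k^{-2}\langle g_e,D(z)g_e\rangle\to-\frac1{8\pi}\iint|x-y|\,\langle g_e(x),g_e(y)\rangle_{\mathfrak h}\,dx\,dy.$$

In the second limit we have used $\int g_e=0$ to subtract $ik/(4\pi)$ from the kernel. This limit equals $\|\phi_e\|^2$, as one sees by taking $z<0$ and using the spectral theorem. Both limits are uniform on bounded subsets of the finite-dimensional space $\mathcal N$. Therefore

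$$\langle g,D(z)g\rangle=k(ia+kb)+o(1)\,q,\qquad a=\frac1{4\pi}\Big|\int g_r\Big|^2,\quad b=\|\phi_e\|^2.$$

Here $a$ is comparable to $\|\phi_r\|_{-s}^2$, and $b$ to $\|\phi_e\|_{-s}^2$. Since $\operatorname{Im}k>0$, we have $|ia+kb|^2\ge a^2+|k|^2b^2$. The second inequality follows. ∎

*Proof of Proposition 4.2.* Let $f\in L^2_s$ and $u\in L^2_{-s}$ satisfy $u=\mathcal R_0(z)(f-Bu)$. Write $u=\phi+w$, with $\phi\in\mathcal N$ and $w$ in a fixed closed complement of $\mathcal N$. By (A.1),

$$(\mathrm{Id}+\mathcal R_0(z)B)w=\mathcal R_0(z)f+D(z)g.\tag{A.3}$$

The Fredholm operator $\mathrm{Id}+\mathcal R_0(0)B$ is bounded below on the complement. For small $|z|$, (F1) and Lemma A.2 thus give

$$\|w\|_{-s}\le c\big(\|f\|_s+|k|^\gamma q^{1/2}\big).\tag{A.4}$$

By (A.1), $\langle g,(\mathrm{Id}+\mathcal R_0(0)B)w\rangle=\langle g+B^*\phi,w\rangle=0$. Pairing (A.3) with $g$ therefore yields

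$$\langle g,D(z)g\rangle=-\langle\phi,f\rangle+\langle D(\bar z)g,\,Bw-f\rangle.$$

We apply Lemma A.2 and (A.4), and absorb the small multiples of $q$. This gives

$$q\le c|\langle\phi,f\rangle|+c\|f\|_s^2.\tag{A.5}$$

Since $\|\phi\|_{-s}\le c|k|^{-1}q^{1/2}$, we obtain $q^{1/2}\le c|k|^{-1}\|f\|_s$. Hence

$$\|\phi\|_{-s}\le c|k|^{-2}\|f\|_s,\qquad\|w\|_{-s}\le c|k|^{\gamma-1}\|f\|_s.$$

Taking $f=0$ shows that $A(z)$ is injective, so $z$ is in the resolvent set. Taking $u=\mathcal R_H(z)f$ and using $Zu=Zw$ gives the first two bounds, with $\eta=\gamma/2$.

If $f=Z^*v$, then $\|f\|_s\le c\|v\|$ and $\langle\phi,f\rangle=0$. In this case (A.4) and (A.5) give $\|Zu\|\le c\|w\|_{-s}\le c\|v\|$, which is the third bound. ∎

## Appendix B. Appendix to Section 5

*Proof of Lemma 5.3.* Let $e$ range over the six vectors $\pm e_1,\pm e_2,\pm e_3$. A partition of unity on the sphere gives

$$\chi(|\xi|^2)=\sum_e\chi_e(\xi),$$

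where $\chi_e$ is bounded with all its derivatives and is supported in $\{e\cdot\xi\ge\kappa\}$, for some $\kappa>0$. With $p=-i\nabla$, set

$$P_\pm=\sum_e\mathbf 1_{\{\pm e\cdot x>0\}}\chi_e(p).$$

The integral bound follows from (4.2) applied to $\chi_e(p)u$.

For the decay bound, consider $e=e_1$ and $t\ge1$. Let $\vartheta$ be smooth, equal to $0$ on $(-\infty,\kappa/2]$ and to $1$ on $[\kappa,\infty)$. The operator $\chi_e(p)=\vartheta(p_1)\chi_e(p)$ is bounded on $L^2_s$. The free evolution in $x_2,x_3$ is unitary and commutes with operators acting in $x_1$. It therefore suffices to prove that, on $L^2(\mathbb R)$,

$$\|\mathbf 1_{x<0}\,\vartheta(p)e^{-itp^2}\langle x\rangle^{-s}\|\le ct^{-s}.$$

Let $y$ denote the initial position. The region $y<-\kappa t/2$ contributes $O(t^{-s})$ because of the weight. For $x<0$, $y\ge-\kappa t/2$ and $\xi\ge\kappa/2$, we have

$$|x-y-2t\xi|\ge\tfrac12(|x|+|y|+t\xi).$$

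Four integrations by parts in the oscillatory integral for the kernel give

$$\Big|\int e^{i(x-y)\xi-it\xi^2}\vartheta(\xi)\,d\xi\Big|\le c(|x|+|y|+t)^{-3}.$$

This part has Hilbert–Schmidt norm $O(t^{-2})$, and $s<2$. The bound for $P_+$ follows in the same way, with the signs of $x$, $y$ and $t$ reversed. ∎
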